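\documentclass[12pt,a4paper,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cO}{\mathcal O}
\newcommand{\bN}{\mathbf N}\newcommand{\bS}{\mathbf S}
\newcommand{\bW}{\mathbf W}\newcommand{\bE}{\mathbf E}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Recognizing Sturm global attractors is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which cell complexes occur as global attractors of the parabolic equation
$$u_t=u_{xx}+f(x,u,u_x)$$
on an interval, with Neumann boundary conditions and hyperbolic equilibria? Fiedler and Rocha characterized the planar ones. They also showed that the closure of any single regular 3-cell occurs.

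We prove that the general question is NP-complete, already for complexes of dimension three. Equivalently, it is NP-complete to decide whether a directed graph is the graph of heteroclinic connections of such an equation. The proof rests on a gluing theorem which inserts 3-ball attractors into planar ones.

We also prove that the universality of single cells ends in dimension four. The regular 120-cell is not such an attractor, and neither is any other compact right-angled hyperbolic 4-polytope.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

We study the equation
\begin{equation}\label{pde}
u_t=u_{xx}+f(x,u,u_x),\qquad 0<x<1,
\end{equation}
with $u_x=0$ at $x=0,1$. Throughout, $f\in C^2$ is dissipative and all equilibria are hyperbolic. The global attractor $\cA_f$ is then called a \emph{Sturm global attractor}. It consists of finitely many equilibria and of heteroclinic orbits between them. We write $v\leadsto w$ if an orbit runs from $v$ to $w$, and $i(v)=\dim W^u(v)$ for the Morse index. The dimension of $\cA_f$ is the largest Morse index.

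The \emph{zero number} $z(\varphi)$ counts the sign changes of a function $\varphi$. We write $z(\varphi)=j_\pm$ if $z(\varphi)=j$ and $\pm\varphi(0)>0$. Along the difference of two solutions $z$ cannot increase, and it drops at multiple zeros \cite{an88}. This leads to a combinatorial encoding. List the equilibria as $h_\iota(1),\dots,h_\iota(N)$ by increasing value at $x=\iota\in\{0,1\}$. The \emph{Sturm permutation} $\sigma=h_0^{-1}\circ h_1$ of Fusco and Rocha \cite{furo91} determines all heteroclinic connections \cite{firo96}. The permutations which occur are exactly the dissipative Morse meanders \cite{firo99}.

There is also a geometric description. The unstable manifolds $W^u(v)$ are the open cells of a regular cell complex $\cC_f$, the \emph{Thom-Smale complex}. The cell of $w$ lies in the boundary of the cell of $v$ precisely if $v\leadsto w$ \cite{firo14,firo15}. The \emph{connection graph} records the connections between adjacent Morse indices, and is the Hasse diagram of the face poset of $\cC_f$. A regular complex is determined by its face poset, so graph and complex carry the same information. We call a regular complex \emph{Sturm} if it equals some $\cC_f$, up to a homeomorphism which preserves cells.

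The problem is to tell whether a given complex or graph is Sturm, without searching through permutations. It is stated as open in \cite{bg16}, and it drives two trilogies by Fiedler and Rocha. The first one settles dimension two: the Sturm complexes are the contractible planar complexes with a bipolar orientation \cite{planar}. The second one describes all ways in which the closure of a single 3-cell can be Sturm \cite{ball1,ball2,ball3}. Every regular complex of that kind has at least one realization \cite{firo14}.

The last paper \cite{ball3} realizes the five Platonic solids and then turns to two further tasks: general complexes of dimension three, and single cells of dimension four and higher. It exhibits one complex with two 3-cells which is not Sturm, the ``Snoopy burger''. Later work recovers $\sigma$ from $\cC_f$ once the boundary of each cell is decomposed into signed hemispheres \cite{firo18,rofi20}. How to find such signs on a bare complex has remained open.

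Our main result says that there is no efficient answer, unless $\mathrm P=\mathrm{NP}$.

\begin{thm}\label{thm:np}
It is NP-complete to decide whether a finite directed graph is the connection graph of a Sturm global attractor. The problem remains NP-complete for the Hasse diagrams of contractible regular cell complexes in $\mathbb R^3$ in which no two 3-cells share a 2-cell.
\end{thm}

Thus the planar criterion has no efficiently testable extension to dimension three, unless $\mathrm P=\mathrm{NP}$. Unless $\mathrm{NP}=\mathrm{coNP}$, there is not even a complete list of obstructions whose presence can be certified in polynomial time. This holds although every closed cell of the complexes in theorem~\ref{thm:np} is Sturm by itself.

Our second result concerns single cells. A simplicial complex is \emph{flag-no-square} if every clique of its graph spans a simplex and the graph has no induced 4-cycle.

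\begin{thm}\label{thm:120}
Let $\cC$ be a regular cell complex which is the closure of one 4-cell. If its boundary is dual to a flag-no-square triangulation of the 3-sphere, then $\cC$ is not Sturm.
\end{thm}

The theorem applies to the regular 120-cell, and to the infinite family of all compact right-angled hyperbolic 4-polytopes \cite{da08}. To our knowledge these are the first convex polytopes shown not to be Sturm. The hypothesis is not rare: every triangulation of the 3-sphere has a flag-no-square subdivision \cite{prsw09}.

Section~\ref{sec2} collects the known facts which we use, and derives constraints on a 3-cell inside a larger attractor. Section~\ref{sec3} proves the gluing theorem, which supplies the realizations. Section~\ref{sec4} proves theorem~\ref{thm:np} by a reduction from planar satisfiability; one of its two building blocks is the cube with antipodal poles found in \cite{ball3}. Section~\ref{sec5} proves theorem~\ref{thm:120}. We close with open problems in section~\ref{sec6}.

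\section{Zero numbers and hemispheres}\label{sec2}

We use the same letter for an equilibrium and its cell. Cells of dimensions $0,1,2$ are \emph{vertices}, \emph{edges} and \emph{faces}. A \emph{facet} of a cell is a boundary cell of codimension one. We write $v<_\iota w$ for $v(\iota)<w(\iota)$, and ``between'' always means strictly between. Note that $z(v-w)$ is even if and only if $<_0$ and $<_1$ order $v,w$ in the same way. The substitutions $u\mapsto-u$ and $x\mapsto1-x$ preserve the class \eqref{pde}.

\subsection{Known facts}

For (Z1)--(Z4) see \cite{an88,furo91,firo96,wo02} and the summary in \cite[section~2]{rofi20}. For (Z5) see \cite{firo15,ball1}, and for (Z6) see \cite{firo99}.

\begin{itemize}
\item[(Z1)] If $v\leadsto v'$ and $w\neq v,v'$, then $z(v-w)\ge z(v'-w)$. The inequality is strict if $w$ lies between $v$ and $v'$ at $x=0$ or at $x=1$.

\item[(Z2)] If $v\leadsto w$, then $i(w)\le z(v-w)<i(v)$.

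\item[(Z3)] Of two neighbors in the order $h_\iota$, one is a facet of the other. If $v'$ is the facet and $v$ the other one, then for $w\ne v,v'$
\begin{equation}\label{rec}
z(v-w)-z(v'-w)=\begin{cases}1&\text{if $w$ lies between $v,v'$ at $x=1-\iota$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The two extreme equilibria are vertices, and have zero number $0$ with all others. Hence \eqref{rec} for $\iota=0$ determines all zero numbers.

\item[(Z4)] Say that $u$ \emph{blocks} $v,w$ if it lies between them at $x=0$ and $z(v-u)=z(w-u)=z(v-w)$. Then $v\leadsto w$ if and only if $i(v)>i(w)$ and no equilibrium blocks $v,w$.

\item[(Z5)] For $0\le j<i(v)$, the cells $w$ with $v\leadsto w$ and $z(w-v)=j_\pm$ form an open $j$-ball, the \emph{hemisphere} $\Sigma^j_\pm(v)$. The hemispheres partition the boundary of $v$. The closure of $\Sigma^j_\pm(v)$ is obtained by adding all hemispheres of lower dimension.

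\item[(Z6)] Let two linear orders on a finite set have the same first and the same last element. Define \emph{Morse numbers} by $i=0$ at the first element and
\begin{equation}\label{morse}
i(v^+)-i(v)=\begin{cases}(-1)^{i(v)}&\text{if }v<_1v^+,\\-(-1)^{i(v)}&\text{if }v^+<_1v,\end{cases}
\end{equation}
where $v^+$ is the $<_0$-successor of $v$. Place the elements on a line in the order $<_1$. Join $v$ to $v^+$ by a half-circle, above the line for even $i(v)$ and below it for odd $i(v)$. The two orders are the boundary orders of a Sturm attractor if and only if all $i(v)\ge0$ and no two half-circles cross. The Morse numbers are then the Morse indices.
\end{itemize}

A facet $w$ of $v$ lies on one of the two \emph{sides} $\Sigma^{i(w)}_s(v)$, $s=\pm$, of $v$. It satisfies the \emph{sign rule}
\begin{equation}\label{sign}
\sign(w-v)(0)=s,\qquad \sign(w-v)(1)=(-1)^{i(w)}s .
\end{equation}
By (Z3), $h_\iota$ is the \emph{only} linear order which obeys the sign rule at $x=\iota$.

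We direct each edge from its tail $\Sigma^0_-$ to its head $\Sigma^0_+$. This orientation is acyclic. By (Z3), every vertex except the two extreme equilibria has an incoming and an outgoing edge.

\subsection{Cells and their boundaries}

\begin{lem}\label{lem:coface}
Suppose $z(y-v)\ge k:=i(v)$. Then $u\leadsto v$ for some $u$ which equals $y$ or lies between $v$ and $y$ at $x=0$. Moreover, $z(v-w)<\dim\cA_f$ for all equilibria $v\neq w$.
\end{lem}

\begin{proof}[\textbf{Proof.}]
We may assume $v<_0y$. Follow $h_0$ from the successor of $v$ to $y$. The number $z(\,\cdot-v)$ starts at a value $\le k$ and changes in steps of at most one. Let $u$ be the first equilibrium where it equals $k$. Then nothing blocks $u,v$.

We claim $i(u)\ne k$. This is clear if $u$ is the successor of $v$. Otherwise the predecessor $u^-$ of $u$ has $z(u^--v)=k-1$. By \eqref{rec}, $u^-$ is a facet of $u$, and $v$ lies between them at $x=1$. Hence $(u-u^-)(1)$ has the sign $(-1)^k$ of $(u-v)(1)$. Since $z(u-u^-)=i(u^-)$, we obtain $i(u)\equiv k+1\pmod 2$.

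By (Z4), one of $u,v$ connects to the other. By (Z2), $u\leadsto v$.

For the last claim, choose a maximal cell $\hat v$ whose closure contains $v$. If $\hat v=w$, use (Z2). Otherwise $z(v-w)\le z(\hat v-w)<i(\hat v)$, by (Z1) and the first claim.
\end{proof}

The bound on $z$ is known; compare \cite{ro91}. The next lemma is also standard; compare \cite[section~3]{ball1}.

\begin{lem}\label{lem:hemi}
Let $y\ne y'$ be cells in the closure of a hemisphere $\Sigma^j_s(c)$.
\begin{itemize}
\item[(i)] $z(y-y')<j$.
\item[(ii)] If $y,y'$ are $j$-cells with a common facet $w$, then $w$ lies on sides of $y$ and $y'$ of opposite sign.
\item[(iii)] If $y$ is a $j$-cell with a facet $w\in\Sigma^{j-1}_t(c)$, then $w\in\Sigma^{j-1}_t(y)$.
\end{itemize}
Moreover, all other equilibria in the closure of $c$ lie pointwise between $\Sigma^0_-(c)$ and $\Sigma^0_+(c)$.
\end{lem}

\begin{proof}[\textbf{Proof.}]
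If $y'$ belongs to a lower hemisphere, then $z(y-y')\le z(c-y')<j$. If both cells belong to $\Sigma^j_s(c)$, let $y'$ be the one closer to $c$ at $x=0$. Then (Z1) for $c\leadsto y$ gives $z(y-y')<z(c-y')=j$. This proves (i).

In (ii), suppose the signs agree, and let $y'$ be closer to $w$ at $x=0$. Then (Z1) for $y\leadsto w$ gives $z(y-y')>z(w-y')=j-1$, against (i).

In (iii), $z(c-w)=j-1=z(y-w)$, so $w$ does not lie between $c$ and $y$ at $x=0$. The last claim follows in the same way, since $z(c-w)=0$ for $w=\Sigma^0_\pm(c)$.
\end{proof}

For $i(c)\ge2$ we call $\bN=\Sigma^0_-(c)$ and $\bS=\Sigma^0_+(c)$ the \emph{poles} of $c$, and $\Sigma^1_\pm(c)$ its \emph{meridians}. By the lemma, each meridian is a directed path from $\bN$ to $\bS$. For a 3-cell, poles and meridians form a circle, the \emph{equator}. It separates $\bW=\Sigma^2_-(c)$ from $\bE=\Sigma^2_+(c)$.

\subsection{3-cells inside larger attractors}

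The next lemma carries the orientation and overlap conditions of \cite{ball1} over to 3-cells which are not the whole attractor. The first step in the proof of (ii) is an instance of the minimax property of \cite{firo18,rofi20}.

\begin{lem}\label{lem:3cell}
Let $c$ be a 3-cell of a Sturm complex.
\begin{itemize}
\item[(i)] An edge in $\bW$ whose tail is on the equator starts at $\bN$. An edge in $\bE$ whose head is on the equator ends at $\bS$.
\item[(ii)] Assume that the predecessors of $c$ in $h_0$ and in $h_1$ are faces. Suppose an edge $e$ in $\bW$ ends at a vertex $m$ of a meridian, and an edge $e'$ in $\bE$ starts at a vertex $m'$ of the same meridian. Then $m'$ strictly precedes $m$ on that meridian.
\end{itemize}
\end{lem}

\begin{proof}[\textbf{Proof.}]
The tail $m$ of an edge $e$ in $\bW$ satisfies $m<_\iota e<_\iota c$ for both $\iota$. Thus $z(m-c)$ is even and $m\ne\bS$, so on the equator only $m=\bN$ is possible. The argument for $\bE$ is symmetric.

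For (ii) we may assume that the meridian is $\Sigma^1_+(c)$, by $x\mapsto1-x$. Let $w$ be the $h_0$-predecessor of $c$. Then $w\in\bW$, and so $w<_1c$.

First we show $w<_1e$. Otherwise $e<_1w<_1c$, and \eqref{rec} gives $z(w-e)=z(c-e)=2$. But (Z1) for $c\leadsto e$ gives $z(e-w)<z(c-w)=2$.

Now suppose that $m$ precedes or equals $m'$. Since $z(m'-c)=1_+$, we have
$$w<_1e<_1m\le_1m'<_1c<_1e'.$$
By \eqref{rec}, $z(w-m')=0$ and $z(w-e')=2$. The first equation gives $w<m'<e'$ pointwise, which contradicts the second.
\end{proof}

\begin{lem}\label{lem:equator}
Let a Sturm complex have dimension three, and let each face lie in at most one 3-cell. If an edge $e$ of a 3-cell $c$ lies in a face $y$ outside the closure of $c$, then $e$ is on the equator of $c$.
\end{lem}

\begin{proof}[\textbf{Proof.}]
Otherwise we may assume $e\in\bE$, by $u\mapsto-u$. By (Z1) and lemma~\ref{lem:coface},
$$2=z(e-c)\le z(y-c)\le2 .$$
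So $c$ does not lie between $y$ and $e$, and hence $c<_0y$.

The two faces of $c$ at $e$ belong to $\bE$. By lemma~\ref{lem:hemi}(ii), one of them, $y'$, has $e$ on the side with the same sign as $y$ does. The argument given there yields $z(y-y')\ge2$. Lemma~\ref{lem:coface} now provides a 3-cell which contains $y'$ and lies between $y'$ and $y$ at $x=0$. This cell must be $c$. But $c<_0y$ and $c<_0y'$.
\end{proof}

\section{Inserting 3-balls into planar attractors}\label{sec3}

An orientation of the edges is \emph{bipolar} if it is acyclic and has exactly one source and one sink. We use the following two realization theorems of Fiedler and Rocha.

\begin{itemize}
\item[(R2)] \cite{planar}, \cite[theorem~2.1]{ball1}. Let $G$ be a contractible regular complex in the plane, with a bipolar orientation whose source and sink are on the boundary. Then $G$ is Sturm, with these edge directions, and with $\Sigma^1_-$ and $\Sigma^1_+$ the left and the right side of each face.

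\item[(R3)] \cite{ball2}, \cite[theorem~1.2]{ball3}. Let $B$ be the closure of a regular 3-cell, with a bipolar orientation from $\bN$ to $\bS$. Let two directed paths from $\bN$ to $\bS$, disjoint otherwise, cut the boundary sphere into open disks $\bW,\bE$. Assume that at inner vertices of these paths all edges of $\bW$ arrive and all edges of $\bE$ depart. Assume also, for each path, that the face of $\bW$ at its first edge and the face of $\bE$ at its last edge share an edge of that path. Then $B$ is Sturm, with these poles, meridians and hemispheres. Either path may be taken as $\Sigma^1_-$.
\end{itemize}

The two can be combined freely.

\begin{thm}\label{thm:glue}
Let $G$ be as in (R2). For each face $F$ in some set of faces of $G$, let $B_F$ be a Sturm 3-ball whose equator is identified with $\partial F$. Assume that its meridians $\Sigma^1_-$ and $\Sigma^1_+$ are the left and the right side of $F$, with the same directions. Then the complex $\cC$ obtained by replacing each such $F$ by $B_F$ is Sturm.
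\end{thm}

\begin{proof}[\textbf{Proof.}]
Write $c_F,\bW_F,\bE_F$ for the 3-cell and the two open disks of $B_F$, and $\bN_F,\bS_F$ for its poles.

\emph{Step 1: the two orders.} Let $l_1,\dots,l_p$ be the edges on the left side of $F$, and $r_1,\dots,r_q$ those on the right side. By the sign rule, both $G$ and $B_F$ order $\partial F$ at $x=0$ as follows: $\bN_F$, the left side, the right side, $\bS_F$. Between the two sides lies $F$ or $c_F$, respectively.

In $B_F$, each $l_j$ is immediately preceded by its tail. Indeed, the only other candidate is a face with $l_j$ on its side $\Sigma^1_+$, and lemma~\ref{lem:hemi}(iii) excludes this. Likewise, each $r_j$ is immediately followed by its head. The cells of $B_F\setminus\partial F$ therefore occupy only the following gaps:
\begin{equation}\label{gaps}
(l_j,\text{ head of }l_j),\ j<p;\qquad(l_p,r_1);\qquad(\text{tail of }r_j,\ r_j),\ j>1 .
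\end{equation}

In $G$, the successor of $l_j$ is its head or the face $F$ on its right, whichever comes first. The predecessor of $r_j$ is its tail or $F$, whichever comes last. So in $G$ the gaps \eqref{gaps} are empty, except that $F$ alone occupies $(l_p,r_1)$. Different faces have different gaps.

We may thus fill all these gaps as in the balls $B_F$, and obtain a linear order $<_0$ on $\cC$. The order $<_1$ is constructed in the same way, with left and right exchanged. Both orders restrict to the given ones on each $B_F$ and on the remaining cells of $G$. Hence they obey the sign rule. Of any two neighbors, one is a facet of the other. The two orders have the same first and last element.

\emph{Step 2: planar sections.} For each $F$ keep exactly one of $\bW_F$, $\bE_F$, $c_F$. Draw a kept disk inside $F$, and regard a kept $c_F$ as the undivided face $F$. We call the resulting planar complex a \emph{section}.

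The orientation of a section is bipolar. By lemma~\ref{lem:hemi}(ii),(iii), $\Sigma^1_-$ is the left side of each of its faces. So a section is Sturm by (R2). The restrictions of $<_0,<_1$ obey its sign rule, and are therefore its boundary orders. Its zero numbers are at most one, by lemma~\ref{lem:coface}.

\emph{Step 3: zero numbers.} For distinct cells $v,w$ of $\cC$ define the symmetric function
$$\zeta(v,w)=\begin{cases}z(v-w)\text{ in }B_F&\text{if $v,w$ belong to one ball }B_F,\\
0&\text{otherwise, if $<_0,<_1$ agree on }v,w,\\
1&\text{otherwise.}\end{cases}$$
If two cells of a ball lie in a common section, then their zero number in the ball is at most one, by lemma~\ref{lem:hemi}(i) and (Z5). It is then determined by the two orders. Hence $\zeta$ is well defined, and it restricts to the zero number on every ball and on every section.

We claim that $\zeta$ satisfies \eqref{rec} for $\iota=0$. Let $v,v'$ be $<_0$-neighbors, with $v'$ a facet of $v$. If $v,v',w$ lie in one ball, the claim holds in that ball. If they do not, and $v$ is not a 3-cell, then all three lie in a common section, and the claim holds there.

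There remains the case $v=c_F$, $w\notin B_F$. Here $\zeta(v,w)$ and $\zeta(v',w)$ lie in $\{0,1\}$. They differ exactly if $w$ lies between $v$ and $v'$ at $x=1$. We must show that $\zeta(v,w)=1$ in that event.

Suppose $\zeta(v,w)=0$, say with $v<_0w$. Apply (Z1) to $F\leadsto\bS_F$ in a section which contains $c_F$ and $w$. It shows that $w$ follows $\bS_F$ in both orders. Since $v,v'$ precede $\bS_F$, the cell $w$ is not between them. For $w<_0v$ use $\bN_F$ instead. This proves the claim.

\emph{Step 4: the meander.} For $<_0$-neighbors, the sign rule is the same as \eqref{morse}. So the Morse numbers are the cell dimensions. In each upper half-circle the facet is the left endpoint, and in each lower half-circle it is the right endpoint.

Suppose two upper half-circles cross, with endpoints $v'<_1w'<_1v<_1w$. Here $v'$ is joined to $v$, and $w'$ to $w$. Consider
$$\zeta(v,w)-\zeta(v',w)-\zeta(v,w')+\zeta(v',w').$$
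By \eqref{rec} for the pair $v,v'$, this equals $-1$. By \eqref{rec} for the pair $w,w'$ and symmetry of $\zeta$, it equals $+1$. This is a contradiction. Lower half-circles are treated in the same way.

By (Z6) our orders belong to a Sturm attractor. Its zero numbers are $\zeta$, by (Z3) and step 3, because $\zeta$ vanishes on pairs which involve the first or the last element.

\emph{Step 5: the cells.} Let $v\leadsto w$ in this attractor. Then nothing blocks $v,w$, and the same holds in any ball or section which contains both.

If a ball contains both, then $w$ lies in the boundary of $v$ in $\cC$, by (Z4). Otherwise a section contains both, and $i(w)\le\zeta(v,w)\le1$ by (Z2). So $v$ has larger dimension than $w$ in the section as well, and (Z4) gives the same conclusion.

Thus the Thom-Smale boundary of each cell is contained in its boundary in $\cC$. By induction on the dimension, it is a subcomplex of that sphere, and is itself a sphere of the same dimension. The two boundaries are therefore equal. This proves the theorem.
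\end{proof}

\section{NP-completeness}\label{sec4}

\subsection{Hub balls and cubes}\label{sec41}

Let $\Gamma$ be a polygon. We use two kinds of 3-balls with $\Gamma$ in their boundary sphere.

For a set $A$ of at least two vertices of $\Gamma$, the \emph{hub ball} is bounded by two disks with boundary $\Gamma$. One disk is a single face. The other has one inner vertex, the hub, which is joined to the vertices in $A$.

If $\Gamma$ is a hexagon, the \emph{cube} is bounded by two disks with one hub each. One hub is joined to three alternate vertices of $\Gamma$, and the other hub to the remaining three.

\begin{lem}\label{lem:gadget}
Let $\bN,\bS$ be distinct vertices of $\Gamma$. Consider the condition
\begin{itemize}
\item[(a)] $\bN\in A$ or $\bS\in A$, for the hub ball;
\item[(b)] $\bN$ and $\bS$ are opposite vertices of the hexagon, for the cube.
\end{itemize}
If the condition holds, then the ball is Sturm with equator $\Gamma$ and poles $\bN,\bS$. Conversely, the condition holds whenever the ball is a closed cell of a three-dimensional Sturm complex, with equator $\Gamma$ and poles $\bN,\bS$, and its hubs lie on no further edges.
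\end{lem}

\begin{proof}[\textbf{Proof.}]
Direct both arcs of $\Gamma$ from $\bN$ to $\bS$. In case (a) with $\bN\in A$, let $\bW$ be the disk with the hub. Direct one edge from $\bN$ to the hub, and all other edges at the hub away from it. Since $\bE$ is a single face, (R3) applies. The case $\bS\in A$ is symmetric.

In case (b), let $\bW$ be the disk whose hub is adjacent to $\bN$, and orient it in the same way. Orient $\bE$ symmetrically, with one edge from its hub to $\bS$. Each meridian reads $\bN,m',m,\bS$. An edge of $\bE$ departs at $m'$, and an edge of $\bW$ arrives at $m$. The two faces named in (R3) share the edge $m'm$, so (R3) applies again.

Conversely, a hub in $\bW$ has an incoming edge. This edge starts at $\bN$, by lemma~\ref{lem:3cell}(i). Likewise, a hub in $\bE$ is adjacent to $\bS$. This proves (a).

For the cube it shows that $\bN$ and $\bS$ have distance one or three on $\Gamma$. At distance one, the long meridian reads $\bN,m_1,m_2,m_3,m_4,\bS$. An edge of $\bW$ arrives at $m_2$, and an edge of $\bE$ departs at $m_3$. This contradicts lemma~\ref{lem:3cell}(ii), whose hypothesis holds because there are no 4-cells.
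\end{proof}

\subsection{Layered circuits}

\begin{defi}\label{def:circuit}
A \emph{layered circuit} is a plane complex of the following form. It has horizontal paths, the \emph{levels} $0,\dots,R$, drawn one above the other. Their edges are called \emph{wires}. Levels $0$ and $R$ are single vertices $n$ and $s$.

For each $r\geq1$ there are integers $a,p,q,b\ge0$ such that level $r-1$ has $a+p+b$ wires and level $r$ has $a+q+b$ wires. The first $a+1$ vertices of these two levels are joined in order by \emph{rails}, and so are the last $b+1$ vertices. Each rail is a path of two edges. The resulting \emph{row} consists of $a+b$ \emph{hexagons} and one \emph{gate}. The gate is bounded by two rails, a lower path of $p$ wires, and an upper path of $q$ wires.

Each gate comes with a set $L$ of vertices of its lower path and a set $U$ of vertices of its upper path.

An orientation of the wires is \emph{admissible} if
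\begin{itemize}
\item[(i)] the two wires of each hexagon point in the same direction;
\item[(ii)] in each gate, the lower path has exactly one source and the upper path has exactly one sink;
\item[(iii)] in no gate is that source in $L$ and that sink in $U$.
\end{itemize}
A path without edges has its only vertex as source and as sink.
\end{defi}

To a layered circuit we associate a complex $\cC$. First add two edges from $n$ to $s$, one on each side of the circuit, together with the two \emph{outer faces} which they enclose. Attach one pendant edge at $n$ and one at $s$. Call this planar complex $G$.

Now replace each hexagon by a cube. Replace each gate by the hub ball for the set $A$ of all its vertices outside $L\cup U$. This set contains the two midpoints of the rails. The resulting complex $\cC$ is regular, contractible, and embeds in $\mathbb R^3$. No two of its 3-cells share a face.

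\begin{prop}\label{prop:circuit}
The complex $\cC$ is Sturm if and only if the circuit has an admissible orientation.
\end{prop}

\begin{proof}[\textbf{Proof.}]
Given an admissible orientation, direct all other edges of $G$ upward. There is no directed cycle. A vertex of a level without an upward rail is either $s$ or an inner vertex of the lower path of a gate. In the latter case it has an outgoing wire, by (ii). Incoming edges are found in the same way. So the orientation is bipolar, from one pendant vertex to the other.

By (i), each hexagon has opposite poles. By (ii) and (iii), each gate has a pole in $A$. Lemma~\ref{lem:gadget} and theorem~\ref{thm:glue} show that $\cC$ is Sturm.

Conversely, let $\cC$ be Sturm. The two pendant vertices have only one edge each, so they are the extreme equilibria. By $u\mapsto-u$ we may assume that the one at $n$ is the minimum. Following incoming edges backward from any other vertex, we reach $n$. Following outgoing edges from any vertex except the maximum, we reach $s$. Hence $n$ and $s$ are the poles of both outer faces. In particular, the leftmost and the rightmost rail of each row point upward.

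Every edge of a hexagon or gate lies in a second face of $G$. By lemma~\ref{lem:equator}, the equator of each ball is therefore the boundary of the face which it replaced. So lemma~\ref{lem:gadget} applies to all balls.

Consider a hexagon in which one rail points upward. The midpoint of that rail is not a pole, and the poles are opposite. Thus $\bN$ is a lower corner and $\bS$ is the diagonally opposite upper corner. It follows that the other rail points upward, and that (i) holds.

Proceeding from both ends of a row, we find that all rails point upward. The boundary of a gate has exactly one source and one sink, which gives (ii). Condition (a) of lemma~\ref{lem:gadget} gives (iii).
\end{proof}

\subsection{Encoding satisfiability}

In \emph{planar monotone 3-SAT}, each clause has at most three literals, and these are all positive or all negative. The formula comes with a drawing without crossings. The variables are disjoint segments on a horizontal line. Positive clauses are horizontal segments above the line, and negative clauses are horizontal segments below it. Vertical \emph{legs} join the clauses to their variables. Deciding satisfiability is NP-complete, by de Berg and Khosravi \cite{bekh12}.

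We turn such a formula into a layered circuit. For each wire we declare one direction to mean \emph{on}, and the other \emph{off}. The two wires of a hexagon use the same convention, so that (i) passes the state through. We need four gates.

\begin{itemize}
\item \emph{Variable}, with any $p,q$. Upper wires are on if they point right, and lower wires are on if they point left. Let $L$ and $U$ consist of all vertices of the lower and the upper path, except the leftmost ones. Then (iii) says that all lower wires are off or all upper wires are off. Either path may be entirely on while the other is off.

\item \emph{Relay}, with $p=q=1$ and arbitrary conventions on both wires. Choose single vertices for $L$ and $U$ so as to exclude exactly the state ``lower wire off, upper wire on''.

\item \emph{Or}, with $p=2$, $q=1$. The left input is on if it points right, and the right input is on if it points left. By (ii), at most one input is on. Both are off exactly if the middle vertex is the source. Let $L$ be this vertex, and let $U$ be the head of the upper wire in its on state. Then (iii) says that the output may be on only if an input is on.

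\item \emph{Test}, with $p=1$, $q=0$. Let $L$ be the tail of the wire in its off state, and let $U$ be the upper vertex. Then (iii) says that the wire is on.
\end{itemize}

The middle part of the circuit has one row for each variable. Its variable gate has one lower wire for each negative leg, and one upper wire for each positive leg. Above these rows, the wires correspond to the positive legs, in their order from left to right.

Since the drawing has no crossings, an innermost positive clause has consecutive legs. As long as this clause has more than one wire, pass its first two wires through relays and merge them by an or gate. The relays provide the conventions which the or gate requires. End the last wire in a test. Each of these gates occupies its own row. Then delete the clause from the drawing, and repeat until no wire is left.

The negative clauses are treated in the same way below the variable rows. Here all gates are turned upside down and all directions are reversed; definition~\ref{def:circuit} is invariant under this operation. For a formula of length $\ell$ the circuit has $O(\ell)$ rows of size $O(\ell)$.

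\begin{lem}\label{lem:sat}
The circuit has an admissible orientation if and only if the formula is satisfiable.
\end{lem}

\begin{proof}[\textbf{Proof.}]
Take an admissible orientation. Call a variable true if one of its upper wires is on. Tracing back from the tests, we see that each clause has a leg which is on. For a positive clause the variable of that leg is true. For a negative clause all upper wires of that variable are off, so it is false.

Conversely, take a satisfying assignment. Switch on the upper wires of the true variables and the lower wires of the false ones. Switch off their other wires. In each clause choose one leg which is on, and carry this state to the test. Let the relays switch off all other legs. The resulting orientation is admissible.
\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{thm:np}.}]
The complex $\cC$ is computed from the formula in polynomial time. Its Hasse diagram is a connection graph if and only if $\cC$ is Sturm. By proposition~\ref{prop:circuit} and lemma~\ref{lem:sat}, this holds if and only if the formula is satisfiable. So the problem is NP-hard for the stated class of complexes.

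For membership in NP, take two linear orders on the vertices of the given graph as a certificate. Check (Z6), compute the zero numbers by \eqref{rec}, and compute the connections by (Z4). Then compare the result with the given graph. All this takes polynomial time.
\end{proof}

\section{The 120-cell and its relatives}\label{sec5}

A Sturm dodecahedron has a hemisphere with at most two faces \cite[section~7.5]{ball3}. We first give a general reason for this. The \emph{face graph} of a 3-cell has its faces as nodes, and joins two faces if they share an edge.

\begin{lem}\label{lem:small}
Let a 3-cell satisfy the hypothesis of lemma~\ref{lem:3cell}(ii), and let its face graph be 5-connected. Then $\bW$ or $\bE$ has at most two faces.
\end{lem}

\begin{proof}[\textbf{Proof.}]
Fix a meridian. Let $m$ be its first inner vertex which meets an edge of $\bW$, or $\bS$ if there is none. Let $m'$ be its last inner vertex which meets an edge of $\bE$, or $\bN$ if there is none. By lemma~\ref{lem:3cell}, $m'$ precedes $m$. The part of the meridian from $\bN$ to $m$ lies in one face of $\bW$. The part from $m'$ to $\bS$ lies in one face of $\bE$.

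So the whole equator is covered by at most two faces of $\bW$ and two faces of $\bE$. After their removal, no remaining face of $\bW$ is adjacent to a remaining face of $\bE$. By 5-connectivity, one of the two remainders is empty.
\end{proof}

Let $K$ be a flag-no-square triangulation of the 3-sphere, with $f_0$ vertices and $f_3$ tetrahedra. Let $d_c$ be the degree of the vertex $c$. We note three elementary facts.

First, the link of each edge is an induced cycle, of length at least five.

Second, the link of a vertex $c$ is a flag-no-square triangulation of the 2-sphere, with $2d_c-4$ triangles. Minimal separating sets in a triangulated 2-sphere are induced cycles, so the link is 5-connected. Euler's formula gives $d_c\ge12$.

Third, for each vertex $c$,
\begin{equation}\label{f0}
f_0\ge 1+d_c+(2d_c-4)=3d_c-3 .
\end{equation}
Indeed, each triangle in the link of $c$ lies in a second tetrahedron. Its apex is not adjacent to $c$, since $K$ has no clique of size five. Suppose two triangles had the same apex. Then this apex and $c$ would have four common neighbors. These would be pairwise adjacent, because there is no induced square. Together with $c$ they would form a clique of size five.

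\begin{lem}\label{lem:colour}
For any coloring of the vertices of $K$ by two colors, the number $M$ of monochromatic edges satisfies
\begin{equation}\label{lower}
M\ \ge\ \sum_c\frac{d_c+6}{8}\,.
\end{equation}
\end{lem}

\begin{proof}[\textbf{Proof.}]
Let $e$ be an edge with two colors. Around $e$, let $q_e$ tetrahedra have their colors split as $2+2$, and $t_e$ as $3+1$. Then $q_e+t_e\ge5$. Moreover $q_e$ is even, because it counts the color changes along the link of $e$. Hence $3q_e+4t_e\ge16$.

A tetrahedron of type $2+2$ has four edges with two colors, and one of type $3+1$ has three. So each tetrahedron contributes at most $12$ to $\sum_e(3q_e+4t_e)$. Therefore at most $\frac34f_3$ edges have two colors.

By Euler's formula, $K$ has $f_0+f_3$ edges. Thus $M\ge f_0+\frac14f_3$. Since $4f_3=\sum_c(2d_c-4)$, this is \eqref{lower}.
\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{thm:120}.}]
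Suppose $\cC$ is Sturm, with 4-cell $\cO$ and with boundary dual to $K$. The 3-cells $c$ are the vertices of $K$, and the faces are the edges of $K$. The face graph of $c$ is the graph of its link in $K$.

Define the sign $\varepsilon(c)$ by $c\in\Sigma^3_{\varepsilon(c)}(\cO)$. Choose a sign $\tau(c)$ such that $\Sigma^2_{\tau(c)}(c)$ has no more faces than the other side of $c$. Call it the \emph{small side}, and let $\eta(c)$ be its number of faces. Give $c$ the color $\varepsilon(c)\tau(c)$.

Let $y\in\Sigma^2_s(c)\cap\Sigma^2_{s'}(c')$ be a face. If $\varepsilon(c)=\varepsilon(c')$, then $s=-s'$ by lemma~\ref{lem:hemi}(ii). Otherwise $y$ lies in $\Sigma^2_\pm(\cO)$, and $s=s'$ by lemma~\ref{lem:hemi}(iii). In both cases $\varepsilon(c)s=-\varepsilon(c')s'$.

If $c$ and $c'$ have the same color, it follows that $\tau(c)s=-\tau(c')s'$. So $y$ is on the small side of one of them. Hence
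\begin{equation}\label{upper}
M\le\sum_c\eta(c).
\end{equation}

At most two 3-cells have $\cO$ as a predecessor in $h_0$ or $h_1$. For all others, lemma~\ref{lem:small} gives $\eta(c)\le2$, and so
$$\frac{d_c+6}8-\eta(c)\ge\frac14 .$$
Let $d$ be the largest degree in $K$. For the possible exceptions we use $\eta(c)\le d_c/2$, which bounds the same difference from below by $-(3d-6)/8$. With \eqref{f0} we obtain
$$\sum_c\Big(\frac{d_c+6}{8}-\eta(c)\Big)\ \ge\ \frac{f_0-2}{4}-\frac{3d-6}{4}\ \ge\ \frac14 .$$
This contradicts \eqref{lower} and \eqref{upper}, and proves the theorem.
\end{proof}

For the 120-cell, \eqref{lower} requires $M\ge270$, whereas \eqref{upper} allows only $M\le118\cdot2+2\cdot6=248$.

\section{Conclusion and outlook}\label{sec6}

Once the sides of all cells are prescribed, recognition is easy. The sign rule \eqref{sign} leaves at most one candidate for each boundary order, and the candidates can be checked in polynomial time. Theorem~\ref{thm:np} therefore locates the whole difficulty in the choice of signs. This choice is always possible for a single 3-cell, and it is governed by bipolarity in the plane. It becomes NP-hard as soon as many 3-cells meet along their equators.

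For single cells of dimension at least four we have obtained obstructions, but no classification. We do not know whether recognition is NP-hard for closed 4-cells, or for convex polytopes. Our reduction does not apply to them directly, because it uses the freedom to exchange the two hemispheres of each ball independently. We also leave open the 24-cell, the 600-cell, and the cross-polytopes of dimension at least five, about which \cite{ball3} asks.

Finally, the hypothesis of lemma~\ref{lem:3cell}(ii) cannot be dropped. Take $h_0=\mathrm{id}$ and
$$h_1=(1\ \ 12\ \ 7\ \ 6\ \ 13\ \ 16\ \ 3\ \ 10\ \ 9\ \ 4\ \ 15\ \ 14\ \ 5\ \ 8\ \ 11\ \ 2\ \ 17).$$
This is a Sturm permutation, in which the 3-cell $10$ is preceded in $h_0$ by the 4-cell $9$. The edge $6$ in $\bW$ ends at the meridian vertex $13$, and the edge $14$ in $\bE$ starts there. So a closed cell of a Sturm attractor, with its inherited signs, need not be a Sturm attractor. For this reason theorem~\ref{thm:120} does not automatically exclude polytopes of higher dimension which have the 120-cell as a face.

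\end{document}
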